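\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\val}{\mathrm{val}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\wmax}{\omega_{\max}}

\title{FPT Approximation using Treewidth:\\ A Meta-Theorem with Optimal Ratio Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courcelle's theorem does not apply to problems with capacities, thresholds or length bounds, and many of them are W[1]-hard when parameterized by treewidth. The known general approximation methods for these problems relax the constraints. We prove an approximation meta-theorem that keeps every constraint, answering a question of Chu and Lin. It applies to each monotone subset problem defined by a linear inequality that must hold for all tuples of sets satisfying a monadic second-order formula. For arbitrary costs and unary coefficients, every such problem has a deterministic FPT $(2+\epsilon)$-approximation parameterized by treewidth, and by clique-width if the formula uses only vertex sets. Examples are weighted capacitated vertex cover, capacitated dominating set, length-bounded cut, fixed-charge network flow and covering integer programs. The ratio $2$ is optimal under the parameterized inapproximability hypothesis. The theorem follows from a result on dynamic programs with monotone concave transitions, for which the ratio $2$ is optimal unless $\mathrm{FPT}=\mathrm{W}[1]$.
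\end{abstract}

\section{Introduction}

We study problems that ask for a cheapest set of vertices or edges meeting a family of numerical requirements. In capacitated vertex cover (CVC), each edge must be assigned to a selected endpoint, and a vertex $v$ accepts at most $\capa(v)$ edges. In capacitated dominating set (CDS), each unselected vertex must be assigned to a selected neighbor, again within capacities. In vector dominating set (VDS), each unselected vertex $v$ needs $t(v)$ selected neighbors. In length-bounded cut, the selected edges or vertices must meet every $s$--$t$ path of length at most $\ell$. In fixed-charge network flow, the selected arcs must be able to carry a flow that meets given demands.

In general graphs such problems are hard to approximate. For example, CVC with vertex costs is as hard as set cover~\cite{CN06}. On graphs of bounded treewidth, Courcelle's theorem and its optimization version~\cite{Cou90,ALS91} solve all problems definable in monadic second-order logic. That logic cannot compare a count with a number from the input, and CVC, CDS, VDS and length-bounded cut are all W[1]-hard when parameterized by treewidth~\cite{DLSV08,BBNU12,DK18}.

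This suggests looking for approximation algorithms that run in FPT time. Lampis~\cite{Lam14} showed how to round the numbers in a dynamic program over a tree decomposition. For the capacitated problems, his solutions have optimal size but may exceed the capacities by a factor $1+\epsilon$. Dreier, Ganian and Hamm~\cite{DGH25} developed this into a logical meta-theorem. Their algorithm returns one set that satisfies loosened constraints, and another that competes with the optimum under tightened constraints. As they point out, this bounds no approximation ratio, since a small change in the constraints can change the optimum arbitrarily.

Approximation ratios are known for individual problems. Chu and Lin~\cite{CL23} obtained FPT $(1+o(1))$-approximations for unit-cost CVC and VDS, using a different method for each. Kolman~\cite{Kol17} gave a polynomial-time $w$-approximation for unit-cost length-bounded vertex cut, given a tree decomposition of width $w$, and asked about edge cuts. Lokshtanov, Sahu, Saurabh, Surianarayanan and Xue~\cite{LSSSX25} treated weighted CVC, and its extension to hypergraphs, with the solution size $k$ as the parameter. They find a solution of size at most $4k/3$ whose cost is within $2+\epsilon$ of the cheapest solution of size at most $k$. For CVC the treewidth is at most $k$, and it can be much smaller.

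Chu and Lin asked whether Courcelle's theorem has a counterpart for approximation algorithms. We give one. Let $\varphi(X,Y_1,\dots,Y_r)$ be a formula of counting monadic second-order logic (CMSO). An instance $I$ of the problem $\Phi_\varphi$ consists of an $n$-vertex graph $G=(V,E)$, \emph{costs} $c:V\to\mathbb N$, and \emph{weights} $\omega_1,\dots,\omega_r:V\to\mathbb Z$. A set $S\subseteq V$ is a \emph{solution} if
\begin{equation}\label{eq:def}
\omega_1(Y_1)+\dots+\omega_r(Y_r)\ge0
\quad\text{for all }Y_1,\dots,Y_r\text{ with }G\models\varphi(S,Y_1,\dots,Y_r).
\end{equation}
The least cost of a solution is $\opt(I)$. The instance is \emph{monotone} if its solutions are closed under taking supersets. Let $\wmax\ge2$ bound the absolute values of the weights.

\begin{theorem}\label{thm:main}
There are a computable function $f$ and a deterministic algorithm with the following guarantee. Given a CMSO formula $\varphi$, a feasible monotone instance $I$ of $\Phi_\varphi$ on a graph of clique-width $w$, and $\epsilon\in(0,1]$, it finds a solution of cost at most $(2+\epsilon)\,\opt(I)$ in time
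\[
\big(\log(n\wmax)/\epsilon\big)^{f(|\varphi|,w)}\cdot|I|^{O(1)} .
\]
If $w$ is the treewidth, the same holds for directed or undirected multigraphs, with sets, costs and weights ranging over both vertices and edges.
\end{theorem}

Since $(\log m)^d\le d^{O(d)}+m$, this is FPT time when the weights are written in unary, even for $\epsilon=1/\log n$. The costs may always be binary. With binary weights the problems include knapsack, and the time is polynomial for fixed $\varphi$ and $w$. The ratio depends on neither the formula nor the width.

\begin{corollary}\label{cor:app}
The following problems, with arbitrary costs and all other numbers in unary, have FPT $(2+\epsilon)$-approximations parameterized by treewidth:
\begin{enumerate}[(i)]
\item CDS, VDS and bounded-degree vertex deletion (also parameterized by clique-width);
\item CVC, also in multigraphs;
\item covering integer programs $\min\{c^{\top}x: Ax\ge b,\ x\in\{0,1\}^n\}$ with $A\ge0$, where the graph is the row--column incidence graph;
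\item length-bounded edge cut and vertex cut, and minimum-cost interdiction of any CMSO-definable family of weighted sets;
\item fixed-charge network flow, and facility location with hard capacities and splittable demands in the shortest-path metric of the graph.
\end{enumerate}
\end{corollary}

We know of no earlier constant-factor FPT approximation under this parameter for weighted CVC, weighted CDS, length-bounded cut or fixed-charge flow.

Theorem~\ref{thm:main} comes from a statement that involves no logic. A \emph{concave program} (Definition~\ref{def:prog}) tests a set $S$ by passing vectors in $\{0,\dots,W\}^d$ up a binary tree with $n$ leaves and height $H$, using nondecreasing concave maps.

\begin{theorem}\label{thm:concave}
For $\epsilon\in(0,1]$, feasible concave programs have a deterministic $(2+\epsilon)$-approximation running in time $(dH\log(nW)/\epsilon)^{O(d)}|I|^{O(1)}$.
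\end{theorem}

The constant $2$ cannot be lowered in either theorem.

\begin{theorem}\label{thm:hard}
Fix $\epsilon\in(0,1)$.
\begin{enumerate}[(i)]
\item Unless $\mathrm{FPT}=\mathrm{W}[1]$, concave programs have no FPT $(2-\epsilon)$-approximation parameterized by $d$, even if $H=\lceil\log n\rceil$ and $W$ is in unary.
\item Under the parameterized inapproximability hypothesis (PIH), none of weighted CVC, weighted CDS, fixed-charge network flow and covering integer programs has an FPT $(2-\epsilon)$-approximation parameterized by treewidth, even if all numbers are in unary.
\end{enumerate}
\end{theorem}

For covering programs and CVC, part (ii) is essentially due to Lokshtanov et al.~\cite{LSSSX25}. They state their bounds under the exponential time hypothesis, a refutation of which has since been announced~\cite{OAI26}, so we include a short proof from PIH. Together with Corollary~\ref{cor:app}, it shows that under PIH the FPT approximation threshold of these four problems is exactly $2$.

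\medskip
\noindent\textbf{Open problems and future work.}
Some problems in our class admit better ratios, as unit-cost CVC and VDS do~\cite{CL23}. Which formulas admit the ratio $1+\epsilon$? Can Theorem~\ref{thm:main} be made FPT for binary weights? Our method does not cover target set selection, the third problem of~\cite{CL23}, because passing the outcome of one threshold test to another is not a concave operation.

\subsection{Overview of our techniques}

\noindent\textbf{Two infeasible sets can have a feasible union.}
Like Lampis~\cite{Lam14}, we round the table entries to polylogarithmically many values. We round up, so the dynamic program finds a cheap set but overestimates its entries. Suppose that two runs have values $x>x'$ at some entry, and that the union of their sets achieves $\lambda x+(1-\lambda)x'$ for every $\lambda$ in an interval around $1/2$. At a leaf this holds for all $\lambda\in[0,1]$, and monotone concave maps preserve it. Increasing $\lambda$ by $\delta$ gains $\delta(x-x')$. So a rounding error of at most $\delta(x-x')$ only shortens the interval by $\delta$ at each end. If $\delta$ is about $1/H$, the point $\lambda=1/2$ survives to the root, and the union is exactly feasible.

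\medskip
\noindent\textbf{Finding the two runs.}
We thus need two runs whose errors are small compared with the distance between them. We compute polylogarithmically many runs in sequence, and each one rounds more finely near the values of the earlier ones. Knapsack-cover inequalities~\cite{CFLP00} similarly measure a requirement relative to a partial solution. In every pair, the later run is then accurate enough. The earlier run may not be, but a halving argument shows that at each entry this happens for only a small fraction of the pairs.

\medskip
\noindent\textbf{Repairs.}
Every pair may still fail at some entries. We repair each of these with a set computed by the same algorithm on a lower subtree. A small penalty in the objective makes each run pay in advance for its share of the repairs.

\subsection{Organization of the Paper}
Section~\ref{sec:pre} fixes notation and recalls the tools we use. Section~\ref{sec:exact} turns $\Phi_\varphi$ into a concave program. Section~\ref{sec:apx} proves Theorems~\ref{thm:main} and~\ref{thm:concave}. Section~\ref{sec:app} contains the applications and Section~\ref{sec:low} the lower bounds. Three routine lemmas are proved in Appendix~\ref{sec:routine}.

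\section{Preliminaries}\label{sec:pre}

\subsection{Basic Notations}
We write $[n]=\{1,\dots,n\}$, include $0$ in $\mathbb N$, and take logarithms to base $2$. For a function $c$ and a set $S$, let $c(S)=\sum_{u\in S}c(u)$. Vectors are compared coordinatewise, and $\min\emptyset=\infty$. The set of neighbors of the vertices in $Y$ is $N_G(Y)$. We assume $n\ge2$ and $r\ge1$ throughout.

A \emph{binary tree} is a rooted tree in which each inner node $\alpha$ has exactly two children $\alpha_1,\alpha_2$. The set of leaves in the subtree of $\alpha$ is $U_\alpha$. Leaves have height $0$, and an inner node is one higher than its highest child.

\subsection{Problems}
Graphs may carry vertex colors. A CMSO formula quantifies over vertices and vertex sets. It can test equality, membership, adjacency, colors, and the size of a set modulo a constant.

The format~\eqref{eq:def} allows the following constructions, which we use freely.
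\begin{itemize}
\item The weight of a definable set, such as $X\cap N_G(Y_1)$, is obtained from a further variable that $\varphi$ forces to equal this set.
\item A constant, or a threshold $t(v)$, is the weight of a variable forced to be a singleton.
\item Two requirements, given by $\varphi(X,\bar Y)$ and $\varphi'(X,\bar Y')$, are both imposed by the single formula $(\varphi\wedge\bar Y'=\bar\emptyset)\vee(\varphi'\wedge\bar Y=\bar\emptyset)$.
\end{itemize}

PIH~\cite{LRSZ20} concerns binary constraint satisfaction problems parameterized by the number of variables. It states that, for some $\eta>0$, no FPT algorithm distinguishes satisfiable instances from those in which every assignment satisfies at most a $1-\eta$ fraction of the constraints.

\subsection{Tree Decompositions and Automata}
It suffices to prove Theorem~\ref{thm:main} for clique-width. Indeed, take a multigraph of treewidth $w$, oriented arbitrarily if it is undirected. Replace each arc $e=(u,v)$ by a path $u,e,e',v$ whose inner vertices get two new colors. The result has treewidth at most $\max\{w,2\}$, and hence clique-width $2^{O(w)}$~\cite{CO00}. Edge sets become vertex sets. We give the vertices $e'$ cost and weights zero, and the translated formula ignores whether they belong to its sets. This preserves monotonicity and the optimum.

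We use clique-width only through the following standard lemma. Call the elements $\ell=(\ell_0,\dots,\ell_r)$ of $\{0,1\}^{r+1}$ \emph{labels}. A labeling of $V$ encodes a tuple of sets $(Z,Y_1,\dots,Y_r)$, with $\ell_0$ indicating membership in $Z$.

\begin{lemma}[\cite{OS06,CMR00,CE12,CV03}]\label{lem:aut}
Let $G$ have clique-width $w$. For a computable $\kappa=\kappa(|\varphi|,w)$, one can construct in time $\kappa\, n^{O(1)}$
\begin{itemize}
\item a binary tree with leaf set $V$ and height $O(\log n)$;
\item a set $Q$ of at most $\kappa$ states, and a state $\tau_+\in Q$;
\item maps $\theta_v:\{0,1\}^{r+1}\to Q$ for the leaves and $\theta_\alpha:Q\times Q\to Q$ for the inner nodes,
\end{itemize}
such that the bottom-up evaluation of a labeling gives the root the state $\tau_+$ if and only if the encoded tuple satisfies $G\models\varphi(Z,Y_1,\dots,Y_r)$.
\end{lemma}

\section{Exact Algorithm}\label{sec:exact}
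We first describe the dynamic program that will be rounded.

\begin{definition}[Concave Program]\label{def:prog}
A concave program $I$ consists of
\begin{itemize}
\item a set $U$ of $n$ elements with costs $c:U\to\mathbb N$, a dimension $d\ge1$ and an integer $W\ge2$;
\item a binary tree of height $H$ with leaf set $U$ and root $\alpha_0$;
\item vectors $a_u^0\le a_u^1$ in $\{0,\dots,W\}^d$ for each leaf $u$;
\item for each inner node $\alpha$, a map $F_\alpha:[0,W]^d\times[0,W]^d\to[0,W]^d$ whose coordinates are nondecreasing and jointly concave, which sends integer points to integer points and can be evaluated on them in polynomial time;
\item a target coordinate $i_0\in[d]$ and a target value $b_0\in\{0,\dots,W\}$.
\end{itemize}
For $S\subseteq U$, let $\val_u(S)$ be $a_u^1$ if $u\in S$ and $a_u^0$ otherwise. For an inner node, let
\[
\val_\alpha(S)=F_\alpha\big(\val_{\alpha_1}(S),\val_{\alpha_2}(S)\big).
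\]
The goal is to find a cheapest set $S$ with $\val_{\alpha_0}(S)_{i_0}\ge b_0$.
\end{definition}

A \emph{gate} at a node $\alpha$ is a pair $g=(\alpha,i)$ with $i\in[d]$, and $\val_g(S)=\val_\alpha(S)_i$. By induction, $\val_g(S)$ depends only on $S\cap U_\alpha$ and does not decrease when $S$ grows. Storing a cheapest set for each node and each value vector solves the program in time $(W+1)^{2d}|I|^{O(1)}$.

\subsection{Definition of the Tables}
Take a monotone instance of $\Phi_\varphi$ and apply Lemma~\ref{lem:aut}. We build a concave program on the resulting tree, with $U=V$, the same costs, one coordinate for each state, and $W=nr\wmax$. Give the label $\ell$ at the vertex $v$ the nonnegative weight
\[
r\wmax+\sum_{i=1}^r\ell_i\,\omega_i(v).
\]
The labeling that encodes $(Z,Y_1,\dots,Y_r)$ then has total weight $W+\sum_i\omega_i(Y_i)$. A labeling of $U_\alpha$ \emph{extends} $S$ if $\ell_0=1$ at every vertex of $S\cap U_\alpha$.

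\subsubsection{Expected Property}
For each state $\tau$, the entry $\val_\alpha(S)_\tau$ should be the minimum of $W$ and the least weight of a labeling of $U_\alpha$ that extends $S$ and gives $\alpha$ the state $\tau$.

\subsubsection{Recursive Rules}
\begin{description}
\item[Leaf Node.] The vectors $a_v^0$ and $a_v^1$ are defined by the expected property for $S=\emptyset$ and $S=\{v\}$, respectively.
\item[Inner Node.] $F_\alpha(x,y)_\tau=\min\big(\{W\}\cup\{x_\sigma+y_{\sigma'}:\theta_\alpha(\sigma,\sigma')=\tau\}\big)$.
\item[Target.] $i_0=\tau_+$ and $b_0=W$.
\end{description}

\begin{theorem}\label{thm:exact}
These rules define a concave program with the same solutions as the given monotone instance of $\Phi_\varphi$.
\end{theorem}

\begin{proof}
We have $a_v^0\le a_v^1$, since the second vector minimizes over fewer labels. Each coordinate of $F_\alpha$ is a minimum of nondecreasing affine functions, so it is nondecreasing and concave.

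A labeling of $U_\alpha$ extending $S$ is a pair of such labelings of $U_{\alpha_1}$ and $U_{\alpha_2}$, and their weights add. The weights are nonnegative, so truncating the summands at $W$ does not change the truncated sum. The expected property follows by induction.

Thus $S$ meets the target if and only if $\sum_i\omega_i(Y_i)\ge0$ whenever $Z\supseteq S$ and $G\models\varphi(Z,Y_1,\dots,Y_r)$. This says that every $Z\supseteq S$ is a solution. By monotonicity, it holds if and only if $S$ is a solution.
\end{proof}

\section{Approximation Algorithm}\label{sec:apx}
Fix a concave program and $\epsilon\in(0,1]$. Set
\[
L=\lfloor\log W\rfloor+1,\qquad \delta=\frac1{6H},\qquad
N=1+\Big\lceil\frac{12dHL}{\epsilon}\Big\rceil,\qquad \gamma=\frac{L}{N-1}.
\]
From now on we assume that the costs are as in the following scaling lemma.

\begin{lemma}\label{lem:scale}
It suffices to prove Theorem~\ref{thm:concave} for integer costs between $1$ and $n/\epsilon+1$.
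\end{lemma}

\noindent\textbf{Cells.} A \emph{cell} is a nonempty interval $[p,q]$ of integers in $\{0,\dots,W\}$. Its \emph{width} is $q-p$. For a nonempty set $R\subseteq\{0,\dots,W\}$, the cell is \emph{$R$-fine} if
\[
q-p\le\delta\,|p-\rho|\qquad\text{for all }\rho\in R.
\]

\begin{lemma}\label{lem:cells}
One can partition $\{0,\dots,W\}$ into $O(|R|L/\delta)$ cells that are $R$-fine, in time polynomial in this bound.
\end{lemma}

\noindent\textbf{Reserves.} A \emph{reserve} for a gate $g$ at a node $\beta$ is a family $\mathcal P_g$ of $O(\log(n/\epsilon))$ subsets of $U_\beta$ with the following property. For each $S\subseteq U_\beta$, some $P\in\mathcal P_g$ has $\val_g(P)\ge\val_g(S)$ and $c(P)\le6c(S)$. Given a reserve, the \emph{price} of a value $x$ is
\[
\pi_g(x)=\min\{c(P):P\in\mathcal P_g,\ \val_g(P)\ge x\}.
\]

\subsection{Recursive Rules for the Rounded Tables}
Fix an inner node $\alpha$, a coordinate $i$, and an integer $b$ with $0\le b\le\val_\alpha(U_\alpha)_i$. Let
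\[
\OPT=\min\{c(S):S\subseteq U_\alpha,\ \val_\alpha(S)_i\ge b\}.
\]
Let $\Gamma$ be the set of gates at proper descendants of $\alpha$. Suppose that each $g\in\Gamma$ has a reserve and a partition of $\{0,\dots,W\}$ into cells.

A \emph{run} consists of a set $S\subseteq U_\alpha$ and, for each $g\in\Gamma$, a cell $[p_g,q_g]$ of the partition of $g$. Write $p_\beta$ and $q_\beta$ for the vectors of left and right endpoints at a node $\beta$. We require:
\begin{enumerate}[(R1)]
\item $p_u\le\val_u(S)$ for each leaf $u\in U_\alpha$;
\item $p_\beta\le F_\beta(q_{\beta_1},q_{\beta_2})$ for each inner node $\beta$ that is a proper descendant of $\alpha$;
\item $b\le F_\alpha(q_{\alpha_1},q_{\alpha_2})_i$.
\end{enumerate}
The \emph{charge} of the run is $c(S)+\gamma\sum_{g\in\Gamma}\pi_g(p_g)$.

A run of minimum charge is found bottom-up. Let $J$ be a tuple of cells, one for each gate at $\beta$, with endpoint vectors $p(J)$ and $q(J)$. Put $\Pi_\beta(J)=\gamma\sum_{j\in[d]}\pi_{(\beta,j)}(p(J)_j)$. We compute the least charge $D_\beta(J)$ incurred in the subtree of $\beta$ when $J$ is chosen at $\beta$.
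\begin{description}
\item[Leaf Node.] $D_u(J)=\Pi_u(J)+\min\{c(S):S\subseteq\{u\},\ p(J)\le\val_u(S)\}$.
\item[Inner Node.] $D_\beta(J)=\Pi_\beta(J)+\min\{D_{\beta_1}(J_1)+D_{\beta_2}(J_2):p(J)\le F_\beta(q(J_1),q(J_2))\}$.
\item[Node $\alpha$.] Minimize $D_{\alpha_1}(J_1)+D_{\alpha_2}(J_2)$ subject to $b\le F_\alpha(q(J_1),q(J_2))_i$.
\end{description}
If each partition has at most $m$ cells, this takes time $m^{3d}|I|^{O(1)}$, and backtracking recovers the run.

\subsection{The Algorithm Framework}
Algorithm~\ref{alg} computes $N$ runs. Run $t$ has the set $S^t$, the cells $[p_g^t,q_g^t]$ and the widths $e_g^t=q_g^t-p_g^t$. For $s<t$, we say that the pair $(s,t)$ \emph{fails at $g$} if
\[
e_g^s>3\delta\,|p_g^s-p_g^t| .
\]

\begin{algorithm}[ht]
\caption{$Solve(\alpha,i,b)$}\label{alg}
$R_g:=\{\val_g(P):P\in\mathcal P_g\}$ for each $g\in\Gamma$\;
\For{$t=1,\dots,N$}{
 for each $g\in\Gamma$, partition $\{0,\dots,W\}$ into $R_g$-fine cells by Lemma~\ref{lem:cells}\;
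 let run $t$ be a run of minimum charge for these partitions\;
 for each $g\in\Gamma$, let $P_g^t\in\mathcal P_g$ attain the price $\pi_g(p_g^t)$\;
 for each $g\in\Gamma$, add $p_g^t$ to $R_g$\;
}
\For{$1\le s<t\le N$}{
 $Z^{s,t}:=S^s\cup S^t\cup\bigcup\{P_g^t: g\in\Gamma,\ (s,t)\text{ fails at }g\}$\;
}
\Return a cheapest set $Z^{s,t}$\;
\end{algorithm}

\begin{theorem}\label{thm:solve}
Given reserves for all gates in $\Gamma$, $Solve(\alpha,i,b)$ returns a set $Z\subseteq U_\alpha$ with $\val_\alpha(Z)_i\ge b$ and $c(Z)\le(2+\epsilon)\OPT$. It runs in time $(dH\log(nW)/\epsilon)^{O(d)}|I|^{O(1)}$.
\end{theorem}

The main results follow from this theorem.

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
We construct reserves bottom-up. For a gate at a leaf $u$, take $\{\emptyset,\{u\}\}$. Now let $g=(\alpha,i)$ with $\alpha$ an inner node. All gates below $\alpha$ have reserves, so we may call $Solve(\alpha,i,\cdot)$.

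Fix a budget $B\in\{1,2,4,\dots,2^{\lceil\log c(U)\rceil}\}$. Call $b$ \emph{affordable} if $b\le\val_g(U_\alpha)$ and $Solve(\alpha,i,b)$ returns a set of cost at most $3B$. The value $0$ is affordable and $W+1$ is not. Bisection that keeps an affordable lower end and an unaffordable upper end finds, with $O(L)$ calls, an affordable $b$ such that $b+1$ is not affordable. Let $P_B$ be the set returned for this $b$. If some $S\subseteq U_\alpha$ had $c(S)\le B$ and $\val_g(S)\ge b+1$, then $b+1$ would be affordable by Theorem~\ref{thm:solve}. Hence $\val_g(P_B)\ge b\ge\val_g(S)$ whenever $c(S)\le B$.

Let $\mathcal P_g$ consist of $\emptyset$ and the $O(\log(n/\epsilon))$ sets $P_B$. For nonempty $S\subseteq U_\alpha$, choose $B$ with $c(S)\le B<2c(S)$. Then $c(P_B)\le6c(S)$, so $\mathcal P_g$ is a reserve.

Finally, output $Solve(\alpha_0,i_0,b_0)$. The total number of calls is $O(ndL\log(n/\epsilon))$.
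\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:concave} to the program of Theorem~\ref{thm:exact}. It has $d\le\kappa(|\varphi|,w)$, $H=O(\log n)$ and $W=nr\wmax$. Since $\log(n\wmax)\ge2$, factors that depend only on $\varphi$ and $w$ can be absorbed in the exponent $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:solve}}
We use four lemmas. The first two bound the cost, and the last two give feasibility. By the choice of the partitions, for all $g\in\Gamma$,
\begin{align}
e_g^t&\le\delta\,|p_g^t-p_g^s| &&\text{for all }s<t,\label{eq:prev}\\
e_g^t&\le\delta\,|p_g^t-\val_g(P)| &&\text{for all $t$ and all }P\in\mathcal P_g.\label{eq:res}
\end{align}

\begin{lemma}\label{lem:charge}
For any partitions, there is a run of charge at most $(1+\epsilon/2)\OPT$. In particular, the sets $P_g^t$ exist.
\end{lemma}

\begin{proof}
Let $S^*$ attain $\OPT$. At each gate $g$, choose the cell that contains $\val_g(S^*)$. Then $p_\beta\le\val_\beta(S^*)\le q_\beta$ at every node below $\alpha$. The maps $F_\beta$ and $F_\alpha$ are nondecreasing, so (R1)--(R3) hold.

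For a gate $g$ at $\beta$, the reserve gives $\pi_g(p_g)\le6c(S^*\cap U_\beta)$. Each element lies in $U_\beta$ for at most $H$ proper descendants $\beta$ of $\alpha$, and each node has $d$ gates. So the charge is at most $(1+6\gamma dH)\OPT\le(1+\epsilon/2)\OPT$.
\end{proof}

\begin{lemma}\label{lem:few}
For each $g\in\Gamma$ and each $t$, there are at most $L$ indices $s<t$ such that $(s,t)$ fails at $g$.
\end{lemma}

\begin{proof}
We omit the subscript $g$. Let $s<s'$ be two such indices. By~\eqref{eq:prev} and the triangle inequality,
\[
e^{s'}\le\delta|p^{s'}-p^s|\le\delta|p^{s'}-p^t|+\delta|p^t-p^s|<\tfrac13e^{s'}+\tfrac13e^s .
\]
Hence $e^{s'}<e^s/2$. The width $e^s$ of a failing index is a positive integer and at most $W$. So there are at most $\lfloor\log W\rfloor+1$ such indices.
\end{proof}

The next lemma shows that the set paid for by the later run repairs both runs.

\begin{lemma}\label{lem:repair}
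If $(s,t)$ fails at $g$, then $\val_g(P_g^t)\ge\max\{q_g^s,q_g^t\}$.
\end{lemma}

\begin{proof}
Let $\rho=\val_g(P_g^t)$, and again omit $g$. We have $\rho\ge p^t$ by definition. By~\eqref{eq:res} and failure,
\[
\delta|p^s-\rho|\ge e^s>3\delta|p^s-p^t| .
\]
This excludes $p^t\le\rho\le p^s$, so $\rho>p^s$. For each $j\in\{s,t\}$, inequality~\eqref{eq:res} now gives $q^j\le p^j+\delta(\rho-p^j)\le\rho$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $s<t$ and $Z=Z^{s,t}$. Let $\beta$ be a proper descendant of $\alpha$ of height $h$. Then
\[
\val_\beta(Z)\ge\lambda q_\beta^s+(1-\lambda)q_\beta^t
\qquad\text{for all }\lambda\in[\,3\delta(h+1),\,1-3\delta(h+1)\,].
\]
\end{lemma}

\begin{proof}
We use induction on $h$. We first show that
\begin{equation}\label{eq:left}
\val_\beta(Z)\ge\mu p_\beta^s+(1-\mu)p_\beta^t
\qquad\text{for all }\mu\in[\,3\delta h,\,1-3\delta h\,].
\end{equation}
If $\beta$ is a leaf, then (R1) and $Z\supseteq S^s\cup S^t$ show that $\val_\beta(Z)$ is at least both $p_\beta^s$ and $p_\beta^t$. Otherwise the children of $\beta$ have height at most $h-1$, so the induction hypothesis applies to both with the same coefficient $\mu$. Monotonicity, concavity and (R2) give, in this order,
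\begin{align*}
\val_\beta(Z)
&\ge F_\beta\big(\mu q_{\beta_1}^s+(1-\mu)q_{\beta_1}^t,\ \mu q_{\beta_2}^s+(1-\mu)q_{\beta_2}^t\big)\\
&\ge\mu F_\beta(q_{\beta_1}^s,q_{\beta_2}^s)+(1-\mu)F_\beta(q_{\beta_1}^t,q_{\beta_2}^t)\\
&\ge\mu p_\beta^s+(1-\mu)p_\beta^t .
\end{align*}
This proves~\eqref{eq:left}.

Now fix $\lambda$ as in the statement and a gate $g$ at $\beta$. If $(s,t)$ fails at $g$, then $Z\supseteq P_g^t$, and Lemma~\ref{lem:repair} gives the claim at $g$. Otherwise both $e_g^s$ and $e_g^t$ are at most $3\delta|p_g^s-p_g^t|$, the second by~\eqref{eq:prev}. Put $\mu=\lambda+3\delta$ if $p_g^s\ge p_g^t$, and $\mu=\lambda-3\delta$ otherwise. This $\mu$ lies in the range of~\eqref{eq:left}, so
\[
\val_g(Z)\ge\lambda p_g^s+(1-\lambda)p_g^t+3\delta|p_g^s-p_g^t|
\ge\lambda q_g^s+(1-\lambda)q_g^t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solve}]
\emph{Feasibility.} The children of $\alpha$ have height at most $H-1$, and $3\delta H=1/2$. So Lemma~\ref{lem:mix} applies to both with $\lambda=1/2$. By monotonicity, concavity and (R3), every pair $s<t$ satisfies
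\[
\val_\alpha(Z^{s,t})_i\ge\tfrac12F_\alpha(q_{\alpha_1}^s,q_{\alpha_2}^s)_i+\tfrac12F_\alpha(q_{\alpha_1}^t,q_{\alpha_2}^t)_i\ge b .
\]

\emph{Cost.} Each set $S^t$ is used by $N-1$ pairs. By Lemma~\ref{lem:few}, each set $P_g^t$ is used by at most $L=\gamma(N-1)$ pairs. With Lemma~\ref{lem:charge},
\[
\sum_{s<t}c(Z^{s,t})\le(N-1)\sum_{t=1}^N\Big(c(S^t)+\gamma\sum_{g\in\Gamma}\pi_g(p_g^t)\Big)
\le\binom N2(2+\epsilon)\OPT .
\]
Hence the cheapest set $Z^{s,t}$ costs at most $(2+\epsilon)\OPT$.

\emph{Time.} We always have $|R_g|\le N+O(\log(n/\epsilon))$. By Lemma~\ref{lem:cells}, each partition has $(dH\log(nW)/\epsilon)^{O(1)}$ cells. The $N$ dynamic programs and the $\binom N2$ unions therefore fit in the stated time.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:app}]
We write each problem in the form~\eqref{eq:def}, with $X$ the selected set. In every case, enlarging $X$ only removes inequalities or increases their left sides. So the instances are monotone and Theorem~\ref{thm:main} applies.

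\medskip\noindent\textbf{Domination and deletion.}
By Hall's theorem, $X$ solves CDS if and only if $\capa(X\cap N_G(Y))-|Y|\ge0$ for all $Y\subseteq V\setminus X$. VDS requires $|X\cap N_G(v)|-t(v)\ge0$ for all $v\notin X$. Deletion to maximum degree $\Delta$ requires $\Delta-|N_G(v)\setminus X|\ge0$ for all $v\notin X$. These conditions use only vertex sets.

\medskip\noindent\textbf{Capacitated Vertex Cover.}
By Hall's theorem, the condition is $\capa(X\cap V(Y))-|Y|\ge0$ for each edge set $Y$, where $V(Y)$ is its set of endpoints.

\medskip\noindent\textbf{Covering Integer Programs.}
Join a row $y$ to a column $u$ by an edge of weight $A_{yu}$ whenever $A_{yu}>0$. For each row $y$, the edges between $y$ and $X$ must have total weight at least $b_y$.

\medskip\noindent\textbf{Interdiction.}
Let a formula $\psi(Y)$ define a family of sets in $G$. The interdiction problem asks for a cheapest $X$ such that each member $Y$ disjoint from $X$ has $\omega(Y)\ge b$. This has the form~\eqref{eq:def}, and negating $\omega$ and $b$ gives the version with upper bounds. For length-bounded cut, take the family of $s$--$t$ paths and $b=\ell+1$. Other choices are spanning trees, matchings, independent sets and connected vertex sets.

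\medskip\noindent\textbf{Fixed-Charge Network Flow.}
Each vertex has an integer demand, negative for a supply, and the demands sum to zero. By Gale's theorem~\cite{Gal57}, the arcs of $X$ can carry a feasible flow if and only if, for each $Y\subseteq V$, the arcs of $X$ entering $Y$ have total capacity at least the demand of $Y$.

An arc $e$ may also have a cost $\ell_e\ge0$ per unit of flow. Put in series with $e$ a bundle of parallel arcs, with capacity $2^j$ and fixed cost $2^j\ell_e$ for each $j\ge0$ with $2^j\le\capa(e)$. The cheapest subset of the bundle that carries an integer amount $x\le\capa(e)$ costs exactly $x\ell_e$. Optimal flows can be taken integral, so the optimum is unchanged. The treewidth stays at most $\max\{w,2\}$.

For facility location, add one source that supplies the total demand. Join it to each facility by an arc with that facility's capacity and opening cost. Replace each edge by two opposite arcs with zero fixed cost, capacity equal to the total demand, and per-unit cost equal to its length. The source raises the treewidth by at most one.
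\end{proof}

\section{Lower Bounds}\label{sec:low}
Both parts of Theorem~\ref{thm:hard} use the same count: if a set of size at most $(2-\epsilon)K$ meets each of $K$ disjoint groups, then it meets at least $\epsilon K$ of them exactly once. In both reductions, an infeasible output is recognized by testing the full set, and it comes from a no-instance.

\subsection{Concave Programs}
We encode a clique by a Reed--Solomon code. Codes are a familiar source of parameterized gaps~\cite{KLM19}, and recovering a square from squared evaluations is standard in secret sharing~\cite{BGW88}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(i)]
Take a $k$-Clique instance on the vertex set $[m]$. Let $K=\lceil2k/\epsilon\rceil$ and $M=kmK^k$. Consider integers $x_1,\dots,x_K\in[-M,M]$. For $J\subseteq[K]$ of size $2k-1$, let $P_J$ and $Q_J$ be the polynomials of degree at most $2k-2$ with $P_J(j)=x_j$ and $Q_J(j)=x_j^2$ for all $j\in J$. Impose the following conditions for each $J$.
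\begin{enumerate}[(1)]
\item The coefficients of $P_J$ of degree at least $k$ vanish.
\item For $a\in[k]$ and $y\in[m]$: $1\le P_J(a)\le m$ and $Q_J(a)-(2y+1)P_J(a)+y(y+1)\ge0$.
\item For distinct $a,a'\in[k]$ and all $y,z\in[m]$ that are equal or nonadjacent:
\[
Q_J(a)-2yP_J(a)+y^2+Q_J(a')-2zP_J(a')+z^2\ge1 .
\]
\end{enumerate}
Suppose these hold for a single $J$. By (1), $Q_J=P_J^2$. Then (2) gives $(P_J(a)-y)(P_J(a)-y-1)\ge0$ for all $y\in[m]$, so $P_J(a)$ is an integer in $[m]$. By (3), the values $P_J(1),\dots,P_J(k)$ form a clique.

Conversely, given a clique $v_1,\dots,v_k$, let $P$ have degree less than $k$ and $P(a)=v_a$ for $a\in[k]$. Since $P$ is integral at $k$ consecutive integers, it is integral at all integers. Lagrange's formula gives $|P(j)|\le M$ for $j\in[K]$. So $x_j=P(j)$ satisfies the conditions for every $J$.

The conditions for $J$ are linear in the numbers $x_j$ and $x_j^2$ with $j\in J$. Split each equation into two inequalities, clear denominators and move constants to the right. Each condition then reads $\Lambda\ge B$, where $B$ is an integer and $\Lambda$ is a nonnegative integer combination of the entries of the vectors
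\[
\xi(x_j)=(1,\ M+x_j,\ M-x_j,\ x_j^2,\ M^2-x_j^2),\qquad j\in J .
\]
View each $\Lambda$ as a linear form on $\mathbb R^{5K}$, with one block of five coordinates for each $j\in[K]$. Add the conditions that the first coordinate of each block is at least $1$. Let $b_0$ be the largest right side $B$.

The program has dimension $5K$ and a unit-cost element $(j,x)$ for each $j\in[K]$ and each integer $x\in[-M,M]$. Its vector $a^0$ is zero. Its vector $a^1$ is $\xi(x)$ in block $j$ and zero elsewhere. Take a balanced binary tree on these $n$ elements, and let $W=b_0+2nM^2$. Each inner node other than the root adds its two input vectors and truncates at $W$, which never changes an actual sum. On inputs $\mathbf x,\mathbf y$, the root outputs
\[
\min\Big\{W,\ \min_{(\Lambda,B)}\big(\Lambda(\mathbf x+\mathbf y)-B+b_0\big)\Big\}
\]
in the target coordinate and zero elsewhere. This is a concave program. A set reaches the target $b_0$ exactly when the sum of its vectors satisfies all conditions.

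A clique gives a solution of size $K$. A solution of size at most $(2-\epsilon)K$ has at least $\epsilon K\ge2k$ blocks with exactly one element. Any $2k-1$ of them form a set $J$ whose conditions yield a clique. The dimension depends only on $k$ and $\epsilon$. The size of the program and $W$ are at most a computable function of $k$ times $m^{O(1)}$.
\end{proof}

\subsection{Problems on Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(ii)]
Take a binary constraint satisfaction instance with $k$ variables, $m\le k^2$ constraints and alphabet $[M]$. Let $\eta$ be the constant of PIH. Fix $t$ with $(1-\eta)^t<\epsilon$, and let $K=m^t$.

\medskip\noindent\textbf{Covering Integer Programs.}
Create a unit-cost column $(J,\sigma)$ for each $t$-tuple $J$ of constraints and each assignment $\sigma$ to their variables that satisfies them. For each $J$, add the row $\sum_\sigma x_{J,\sigma}\ge1$. For each ordered pair $J\ne J'$ and each common variable $v$, add the row
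\[
\sum_\sigma\sigma(v)\,x_{J,\sigma}+\sum_{\sigma'}(M-\sigma'(v))\,x_{J',\sigma'}\ge M .
\]
A satisfying assignment gives a solution of size $K$. In a solution of size at most $(2-\epsilon)K$, at least $\epsilon K$ tuples have exactly one selected column. By the second family of rows, these columns agree on common variables. So they extend to an assignment. If it satisfies a fraction $\nu$ of the constraints, then $\nu^t\ge\epsilon$, and hence $\nu>1-\eta$.

Call this program $Ax\ge b$, and assume it is feasible. Its number of rows is bounded in terms of $k$, and hence so is the treewidth of its incidence graph. Each graph below has a vertex for every row $y$ and every column $u$. Deleting the row vertices leaves a forest, so the treewidth is again bounded.

\medskip\noindent\textbf{CVC.}
Join $u$ to $y$ by $A_{yu}$ paths of length two, whose middle vertices have cost $0$ and capacity $1$. Give $u$ cost $1$ and capacity equal to its degree. Give $y$ cost $0$ and capacity $\sum_uA_{yu}-b_y$. We may select all vertices of cost $0$. A path from $u$ to $y$ then needs a unit of the capacity of $y$ exactly when $u$ is unselected. So the feasible sets of columns are the solutions of $Ax\ge b$.

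\medskip\noindent\textbf{CDS.}
Use the same graph, but give the middle vertices cost $2K$. Attach to each $u$ a pendant vertex of cost $0$ and capacity $1$. A solution of cost below $2K$ selects no middle vertex, and $y$ must serve its middle neighbors at unselected columns. The same correspondence holds for these solutions.

\medskip\noindent\textbf{Fixed-Charge Network Flow.}
Give each $y$ the demand $b_y$, and add a source that supplies $\sum_yb_y$. Join the source to each $u$ by an arc of cost $1$ and capacity $\sum_yb_y$. Join $u$ to $y$ by an arc of cost $0$ and capacity $A_{yu}$. A set of source arcs, together with the free arcs, is feasible exactly when it solves $Ax\ge b$.
\end{proof}

\subsection{The Hypotheses of the Meta-Theorem}
Monotonicity cannot be dropped from Theorem~\ref{thm:main}. Adding the requirement $k-|X|\ge0$ to CVC gives a problem $\Phi_\varphi$ for which deciding feasibility is W[1]-hard when parameterized by treewidth~\cite{DLSV08}.

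The restriction to one inequality is needed too. Dreier, Ganian and Hamm~\cite{DGH25} identified the analogous restriction in their setting.

\begin{proposition}
Suppose~\eqref{eq:def} may contain a disjunction of two inequalities. Then for some fixed formula, monotone unit-cost instances on forests of stars with unary weights are NP-hard to approximate within any constant.
\end{proposition}

\begin{proof}
Take a hitting set instance $E_1,\dots,E_m\subseteq[n]$. Create stars with centers $u=0,1,\dots,n$ and leaves $(u,j)$ for $j\in[m]$. Mark the centers by a color, and color $(u,j)$ red if $u\in E_j$. The formula says that $Y$ consists of one leaf $(u,j_u)$ from each star, and that no red leaf of $Y$ has its center in $X$. For each such $Y$ we require
\[
nj_0-\sum_{u=1}^nj_u\ge1\qquad\text{or}\qquad\sum_{u=1}^nj_u^2-nj_0^2\ge1 .
\]
Both sides are weights of $Y$ or constants. If both inequalities fail, then $\sum_u(j_u-j_0)^2\le nj_0^2-2nj_0^2+nj_0^2=0$, so all $j_u$ are equal. Conversely, both fail when all $j_u$ are equal. Hence $X$ is a solution exactly when its centers meet every $E_j$. Hitting set is NP-hard to approximate within any constant~\cite{DS14}.
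\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ALS91} S.~Arnborg, J.~Lagergren, D.~Seese. Easy problems for tree-decomposable graphs. \emph{J. Algorithms} 12, 1991.

\bibitem{BGW88} M.~Ben-Or, S.~Goldwasser, A.~Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. \emph{STOC} 1988.

\bibitem{BBNU12} N.~Betzler, R.~Bredereck, R.~Niedermeier, J.~Uhlmann. On bounded-degree vertex deletion parameterized by treewidth. \emph{Discrete Appl. Math.} 160, 2012.

\bibitem{CFLP00} R.~Carr, L.~Fleischer, V.~Leung, C.~Phillips. Strengthening integrality gaps for capacitated network design and covering problems. \emph{SODA} 2000.

\bibitem{CL23} H.~Chu, B.~Lin. FPT approximation using treewidth: capacitated vertex cover, target set selection and vector dominating set. \emph{ISAAC} 2023. arXiv:2312.11944.

\bibitem{CN06} J.~Chuzhoy, J.~Naor. Covering problems with hard capacities. \emph{SIAM J. Comput.} 36, 2006.

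\bibitem{Cou90} B.~Courcelle. The monadic second-order logic of graphs I: recognizable sets of finite graphs. \emph{Inf. Comput.} 85, 1990.

\bibitem{CE12} B.~Courcelle, J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.

\bibitem{CMR00} B.~Courcelle, J.~Makowsky, U.~Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. \emph{Theory Comput. Syst.} 33, 2000.

\bibitem{CO00} B.~Courcelle, S.~Olariu. Upper bounds to the clique width of graphs. \emph{Discrete Appl. Math.} 101, 2000.

\bibitem{CV03} B.~Courcelle, R.~Vanicat. Query efficient implementation of graphs of bounded clique-width. \emph{Discrete Appl. Math.} 131, 2003.

\bibitem{DS14} I.~Dinur, D.~Steurer. Analytical approach to parallel repetition. \emph{STOC} 2014.

\bibitem{DLSV08} M.~Dom, D.~Lokshtanov, S.~Saurabh, Y.~Villanger. Capacitated domination and covering: a parameterized perspective. \emph{IWPEC} 2008.

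\bibitem{DGH25} J.~Dreier, R.~Ganian, T.~Hamm. Approximate evaluation of quantitative second order queries. \emph{LICS} 2025. arXiv:2305.02056.

\bibitem{DK18} P.~Dvo\v{r}\'ak, D.~Knop. Parameterized complexity of length-bounded cuts and multicuts. \emph{Algorithmica} 80, 2018.

\bibitem{Gal57} D.~Gale. A theorem on flows in networks. \emph{Pacific J. Math.} 7, 1957.

\bibitem{KLM19} Karthik C.~S., B.~Laekhanukit, P.~Manurangsi. On the parameterized complexity of approximating dominating set. \emph{J. ACM} 66, 2019.

\bibitem{Kol17} P.~Kolman. On algorithms for $L$-bounded cut problem. arXiv:1705.02390, 2017.

\bibitem{Lam14} M.~Lampis. Parameterized approximation schemes using graph widths. \emph{ICALP} 2014. arXiv:1311.2466.

\bibitem{LRSZ20} D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh, M.~Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. \emph{SODA} 2020.

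\bibitem{LSSSX25} D.~Lokshtanov, A.~Sahu, S.~Saurabh, V.~Surianarayanan, J.~Xue. Parameterized approximation for capacitated $d$-hitting set with hard capacities. \emph{SODA} 2025. arXiv:2410.20900.

\bibitem{OAI26} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

\bibitem{OS06} S.~Oum, P.~Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96, 2006.

\end{thebibliography}

\appendix
\section{Proofs of Lemmas~\ref{lem:aut}, \ref{lem:scale} and~\ref{lem:cells}}\label{sec:routine}

\begin{proof}[Proof of Lemma~\ref{lem:aut}]
A clique-width expression for $G$ of width $2^{O(w)}$ can be computed in FPT time~\cite{OS06}. From $\varphi$ and this width, one can compute a deterministic bottom-up automaton that reads an expression with labeled leaves and decides $\varphi$~\cite{CMR00,CE12}. Absorb each unary operation into the map of the node below it, and merge the accepting states at the root. This gives the lemma, with some state set $Q_0$, except for the height bound.

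The height is reduced by the usual tree contraction (compare~\cite{CV03}). A \emph{full piece} is a set $U_\alpha$, and a labeling of it determines a state in $Q_0$. A \emph{hollow piece} is a set $U_\alpha\setminus U_\beta$, where $\beta$ is a proper descendant of $\alpha$. A labeling of it determines the map $Q_0\to Q_0$ that sends the state at $\beta$ to the state at $\alpha$.

A full piece $U_\alpha$ of size $m\ge2$ splits into $U_\beta$ and $U_\alpha\setminus U_\beta$, for a descendant $\beta$ with $m/3\le|U_\beta|\le2m/3$. A hollow piece of size $m$ is the union of the full pieces that hang off the path from $\alpha$ to $\beta$. It splits into a median one of these and at most two hollow pieces of size at most $m/2$. In both cases the states of the parts determine the state of the piece. Sizes shrink by a factor of at least $3/2$ within two splits. Replace each three-way split by two binary splits, and absorb splits with only one part. This gives a binary tree of height $O(\log n)$ whose number of states is bounded in terms of $|Q_0|$.
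\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
If the elements of cost zero form a solution, return them. Otherwise try each positive element cost $C$. For each $u$ with $c(u)>C$, set $a_u^1:=a_u^0$ and $c'(u)=1$. For every other $u$, set $c'(u)=\lfloor nc(u)/(\epsilon C)\rfloor+1$. If the modified program is feasible, compute a $(2+\epsilon)$-approximate solution for $c'$, and delete its elements with $c(u)>C$. The remaining set $S$ solves the original program. Return the cheapest such set.

When $C$ is the largest cost in an optimal solution $S^*$, we have $C\le c(S^*)$, and
\[
c(S)\le\frac{\epsilon C}{n}\,c'(S)\le(2+\epsilon)\frac{\epsilon C}{n}\,c'(S^*)\le(2+\epsilon)\big(c(S^*)+\epsilon C\big)\le(2+4\epsilon)\,c(S^*).
\]
Running this procedure with $\epsilon/4$ in place of $\epsilon$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Let $\Delta(p)=\min_{\rho\in R}|p-\rho|$. Start at $p=0$, create the cell with right endpoint $q=\min\{W,\,p+\lfloor\delta\Delta(p)\rfloor\}$, and continue at $q+1$. Every cell is $R$-fine. Each left endpoint after $p$ exceeds $p$ by more than $\delta\Delta(p)$.

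At most $|R|$ left endpoints lie in $R$. Every other one satisfies $2^j\le\Delta(p)=|p-\rho|<2^{j+1}$ for some $\rho\in R$ and $0\le j<L$. For fixed $\rho$ and $j$, these endpoints lie in two intervals of length $2^j$ and are more than $\delta2^j$ apart. So there are at most $2(1/\delta+1)$ of them, and the bound follows.
\end{proof}

\end{document}
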